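\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Sin}{\Sigma^{\mathrm{int}}}
\newcommand{\Sex}{\Sigma^{\mathrm{ext}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\Large\bf A short proof of uniqueness and stability for\\[.2em] photoacoustic tomography with fractional attenuation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Acosta and Palacios proved a unique continuation theorem for the wave equation with Caputo damping in a medium foliated by strictly convex hypersurfaces. We give a short, self-contained proof with the same region of influence. A maximum argument for the Laplace transform shows that the arrival time of the wave is $1$-Lipschitz off the support of the initial pressure. This replaces both the Carleman estimate of Tataru type and the layer stripping. It then suffices to apply one classical Carleman estimate at one point. We also derive Lipschitz stability without a microlocal analysis of the Caputo derivative.
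\end{abstract}

\noindent{\it Key words:} photoacoustic tomography, fractional damping, unique continuation, arrival time.\\
\noindent{\it 2020 Mathematics Subject Classification.} Primary 35R30. Secondary 35A02, 35L05, 35R11.

\tableofcontents

\section{Introduction}

Let $\Omega\subset\RR^n$, $n\ge2$, be a bounded domain with smooth boundary, and let $\Gamma\subset\partial\Omega$ be relatively open. The inverse problem of photoacoustic tomography is to recover an initial pressure $u_0\in H^1_0(\Omega)$ from the measurement $\Lambda_\alpha u_0=u|_{(0,T)\times\Gamma}$. In the model of Acosta and Palacios \cite{AP}, the pressure solves
\begin{equation}\label{ivp}
\begin{cases}
\partial_t^2u-c^2(x)\Delta u+a(x)\partial_t^\alpha u=0&\text{in }(0,T)\times\RR^n,\\[.2em]
(u,\partial_tu)|_{t=0}=\big(u_0,\,-\frac{a}{\Gamma(2-\alpha)}u_0\big).
\end{cases}
\end{equation}
The speed $c>0$ is smooth and equals $1$ outside $\Omega$, the damping coefficient $a\ge0$ lies in $C_c^\infty(\Omega)$, and
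\[
\partial_t^\alpha u(t)=\frac1{\Gamma(1-\alpha)}\int_0^t(t-r)^{-\alpha}u_t(r)\,dr,\qquad 0<\alpha<1.
\]

The central result of \cite{AP} is its Theorem 3, which is Theorem \ref{thm:uc} below. Given a strictly convex foliation, it says that null Cauchy data on $(0,T)\times\Gamma$ force $u$ to vanish in an explicit region of influence. The proof in \cite{AP} alternates two Carleman estimates, one of them pseudodifferential, through many thin layers. Some time is lost in each layer, and two distance functions must be compared to show that the total loss tends to zero.

We prove the same theorem from two local facts about the time $\theta(x)$ at which the wave arrives at $x$.
\begin{itemize}
\item Off the support of $u_0$, the function $\theta$ is $1$-Lipschitz for the travel time metric (Lemma \ref{lem:lip}). The proof applies Cauchy's inequality at the maximum point of a weighted Laplace transform. It uses neither convexity nor a Carleman estimate.
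\item Where a strictly convex hypersurface touches the support from outside, $\theta$ tends to zero (Lemma \ref{lem:convex}). An exponential factor removes the initial velocity, and then even reflection and a classical Carleman estimate apply. We include the short proof of that estimate.
\end{itemize}
If the support met the domain of influence, these facts would bring the wave from the first point of contact with the foliation to $\Gamma$ before time $T$. That is the whole argument.

For stability (Theorem \ref{thm:stab}), the oscillatory integral analysis of $\partial_t^\alpha$ in \cite[Lemma 8]{AP} is replaced by approximating the kernel in $L^1$. Like \cite{AP}, we rely here on known estimates for the unattenuated equation. We do not revisit the reconstruction formula of \cite{AP}.

\subsection{Previous work}

For $a=0$, uniqueness and stability with variable speed and partial data are due to Stefanov and Uhlmann \cite{SU09}, building on Finch, Patch and Rakesh \cite{FPR}. Our passage from Dirichlet to Cauchy data adapts their comparison of interior and exterior distances. The plan of continuing the solution up to the support and then using a Carleman estimate at a convex contact point follows \cite{SU13}, where there is no memory term.

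Bukhgeim, Dyatlov and Uhlmann \cite{BDU} proved unique continuation for regular memory kernels with two Carleman estimates. Their method was developed in \cite{AP18,AP}, where both estimates are tied to the convex leaves. Huang, Kian, Soccorsi and Yamamoto \cite{HKSY} treated Caputo damping with one vanishing initial datum. Lemma \ref{lem:convex} uses their reflection in time and their weighted Young inequality; absorbing Volterra terms in this way goes back to \cite{BK}. Lemma \ref{lem:carleman} is a special case of H\"ormander's estimate \cite[Chapter 28]{H}.

When $a=0$, Lemma \ref{lem:lip} follows from Tataru's theorem \cite{T}. Gaussian localization in the time frequency and the closing Phragm\'en--Lindel\"of argument are ideas from that theory; see \cite{R,T} and the lectures \cite{LL}. Touching $\theta$ by a smooth barrier is the standard device of viscosity solutions \cite{CL}. We have not found the maximum argument of Lemma \ref{lem:holo} in the literature.

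\subsection{Organization of the paper}

Section 2 fixes notation and defines the arrival time. Section 3 states the unique continuation theorem, deduces it from the two local lemmas, proves those lemmas, and derives injectivity. Section 4 treats stability.

\section{Preliminaries}

\subsection{Notation}

Lengths, distances, gradients $\nabla$, their products, and Hessians $\nabla^2$ refer to the metric $g=c^{-2}dx^2$. Only $|x-x_0|$ is Euclidean. Integrals in $x$ are taken with respect to $c^{-2}dx$, and $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ denote the $L^2$ product and norm. Set
\[
L=c^2\Delta,\qquad \square=\partial_t^2-L,
\]
so that $\langle Lv,w\rangle=-\int\nabla v\cdot\nabla\bar w$ for test functions. For real smooth $\phi(x)$, the operator $X_\phi=2\nabla\phi\cdot\nabla+(L\phi)$ is skew-symmetric, and
\begin{equation}\label{conj}
e^{z\phi}Le^{-z\phi}=L-zX_\phi+z^2|\nabla\phi|^2,\qquad z\in\mathbb C.
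\end{equation}
A hypersurface is \emph{strictly convex} if its signed distance function, taken positive on the exterior side, has positive definite Hessian on the tangent spaces. For compact $\cK$, we write $H^1_0(\cK)$ for the functions in $H^1(\RR^n)$ supported in $\cK$.

\subsection{The forward problem and the arrival time}

Put $b=a/\Gamma(2-\alpha)$. Let $k(t,x)=a(x)t^{-\alpha}/\Gamma(1-\alpha)$ for $0<t<T$, and $k=0$ for other $t$. With $*$ denoting convolution in time, \eqref{ivp} reads
\begin{equation}\label{eq}
\square u+k*u_t=0,\qquad (u,u_t)|_{t=0}=(u_0,-bu_0),
\end{equation}
and $\sup_x\int|k(t,x)|\,dt<\infty$. Iterating Duhamel's formula gives a unique solution in $C([0,T];H^1)\cap C^1([0,T];L^2)$. It has finite propagation speed and depends continuously on $u_0\in H^1$; see \cite[Theorem 1.1]{HKSY}. We may take $u$ real.

A \emph{solution in} an open set $O\subset\RR^n$ is a function that has this regularity locally in $O$ and satisfies \eqref{eq} there. By Green's formula, $u$ has \emph{null Cauchy data} on $(0,T)\times\Gamma$ exactly when $1_\Omega u$ is a solution in $\RR^n\setminus(\partial\Omega\setminus\Gamma)$.

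\begin{definition}
The \emph{arrival time} of a solution in $O$ is
\[
\theta(x)=\sup\{t\in[0,T]:\ u=0\text{ on }(0,t)\times V\text{ for some neighborhood }V\text{ of }x\}.
\]
\end{definition}
The function $\theta$ is lower semicontinuous, and $u=0$ on the open set $\{0<t<\theta(x)\}$.

\section{Uniqueness}

We list only those conditions of \cite[Definition 3]{AP} that the proof needs.

\begin{definition}
A foliation by smooth compact hypersurfaces $\Sigma_s$, $s\in[\underline s,\overline s]$, with interiors $\Sin_s$ and exteriors $\Sex_s$, is \emph{admissible} for $(\Omega,\Gamma)$ if:
\begin{itemize}
\item[(a)] the interiors shrink as $s$ increases, the leaves continuously sweep out the shell between $\Sigma_{\underline s}$ and $\Sigma_{\overline s}$, and $\Omega\subset\Sin_{\underline s}$;
\item[(b)] no leaf meets $\partial\Omega\setminus\Gamma$;
\item[(c)] every leaf is strictly convex;
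\item[(d)] the inward unit normals form a $C^2$ field $\nu$, whose integral curves cross the leaves in order.
\end{itemize}
\end{definition}

\begin{definition}
Let $\Sigma_{s_0}$ be the first leaf that meets $\overline\Omega$. Let $\dist_\nu(x,\Sigma_{s_0})$ be the length of the integral curve of $\nu$ from $\Sigma_{s_0}$ to $x$, and put $\tau(x)=T-\dist_\nu(x,\Sigma_{s_0})$. Let $s_T\le\overline s$ be the largest parameter for which $\tau>0$ on
\[
D_{\Sigma,T}=\bigcup_{s_0\le s<s_T}\Sigma_s\cap\Omega .
\]
The \emph{region of influence} is $\mathcal D_{\Sigma,T}=\{(t,x):x\in D_{\Sigma,T},\ 0<t<\tau(x)\}$.
\end{definition}

The function $\tau$ is positive on the domain of influence of \cite[Definition 4]{AP}, so these two sets contain the ones defined there.

\begin{theorem}\label{thm:uc}
Let $\{\Sigma_s\}$ be an admissible foliation for $(\Omega,\Gamma)$. If $u$ solves \eqref{ivp} with $\supp u_0\subset\Omega$ and has null Cauchy data on $(0,T)\times\Gamma$, then $u=0$ in $\mathcal D_{\Sigma,T}$ and $\supp u_0\cap D_{\Sigma,T}=\emptyset$.
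\end{theorem}

\begin{corollary}\label{cor}
Let the foliation be admissible, let $\cK\subset\overline\Omega\cap\Sex_{\overline s}$ be compact, and let $T>\max_{\cK}\dist_\nu(\cdot,\Sigma_{s_0})$. Then the Cauchy data on $(0,T)\times\Gamma$ determine $u_0\in H^1_0(\cK)$. The map $\Lambda_\alpha$ is injective on $H_0^1(\cK)$ provided that
\begin{equation}\tag{H}\label{H}
\text{either $\Gamma=\partial\Omega$, or $\partial\Omega$ is strictly convex and $\cK\subset\Omega$.}
\end{equation}
\end{corollary}

\begin{remark}
Corollary 1 of \cite{AP} is stated without \eqref{H}, but the step from Dirichlet to Cauchy data is not discussed there. We carry out that step under \eqref{H} and make no claim about it in other cases. Theorem \ref{thm:uc} does not involve \eqref{H}.
\end{remark}

The theorem rests on the following two lemmas, which are proved after it.

\begin{lemma}\label{lem:lip}
Let $u$ be a solution in $O$, with $u_0=0$ in $O$. Then $|\theta(x)-\theta(y)|$ is at most the length of any curve in $O$ from $x$ to $y$.
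\end{lemma}

\begin{lemma}\label{lem:convex}
Let $u$ be a solution in $O$, and let $x_0\in O\cap\supp u_0$. Suppose that, near $x_0$, the function $u_0$ vanishes on the exterior side of a strictly convex hypersurface through $x_0$. Then $\theta(x)\to0$ as $x\to x_0$ from that side.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:uc}]
Replace $u$ by $1_\Omega u$. This is a solution in $\RR^n\setminus(\partial\Omega\setminus\Gamma)$, a set which by (a) and (b) contains every leaf and its exterior. Its arrival time equals $T$ outside $\overline\Omega$.

For $x\in\Sigma_s\cap\overline\Omega$, consider the curves that start at $x$, continue in $\Sex_s$, and end outside $\overline\Omega$. Let $\ell(x)$ be the infimum of their lengths. Following $-\nu$ to $\Sigma_{s_0}$ and then going slightly further shows that
\begin{equation}\label{ell}
\ell(x)\le\dist_\nu(x,\Sigma_{s_0}).
\end{equation}

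Suppose that some leaf meets $\supp u_0$. Let $\Sigma_s$ be the first such leaf, and $x_0$ a point of contact. Then $u_0=0$ in $\Sex_s$. Along any of the above curves $\gamma$ from $x_0$, Lemma \ref{lem:lip} gives $\theta\ge T-\operatorname{length}(\gamma)$, except at the initial point. By Lemma \ref{lem:convex}, $\theta$ tends to $0$ at that point. Hence
\begin{equation}\label{contact}
\ell(x_0)\ge T.
\end{equation}

If $\supp u_0$ met $D_{\Sigma,T}$, then $x_0$ would lie in $D_{\Sigma,T}$, where $\ell<T$ by \eqref{ell}. So it does not. For $x\in D_{\Sigma,T}$, the above curves from $x$ therefore avoid $\supp u_0$ entirely, and Lemma \ref{lem:lip} gives $\theta(x)\ge T-\ell(x)\ge\tau(x)$.
\end{proof}

The derivation of \eqref{contact} is valid for every $u_0\in H^1_0(\Omega)$, even if its support reaches $\partial\Omega$.

We turn to Lemma \ref{lem:lip}. Its analytic content is the following statement about holomorphic families.

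\begin{lemma}\label{lem:holo}
Let $B$ be a ball, and let $\phi\in C^\infty(\overline B)$ be real with $q:=|\nabla\phi|^2-1>0$ on $\overline B$. Put
\[
P(z)=e^{z\phi}(L-z^2)e^{-z\phi}=L-zX_\phi+z^2q .
\]
Let $v:\{\re z>0\}\to H^2_0(B)$ be holomorphic, and suppose that for some $\delta>0$,
\begin{equation}\label{hyp}
\|v(z)\|\le C,\qquad \|P(z)v(z)\|\le C|z|\,\|v(z)\|+Ce^{-\delta\re z}.
\end{equation}
Then there is $\epsilon>0$ such that $\|v(\lambda)\|=O(e^{-\epsilon\lambda})$ as $\lambda\to+\infty$.
\end{lemma}

\begin{proof}
\emph{1. A bound for the adjoint.} Let $\lambda\ge1$ and $|z-\lambda|\le\lambda/2$. Write $P=P(z)$ and $X=X_\phi$. The formal adjoint is $P^*=L+\bar zX+\bar z^2q$, so
\[
[P,P^*]=(z+\bar z)[L,X]+(\bar z^2-z^2)[L,q]-|z|^2(z+\bar z)[X,q].
\]
The commutators on the right are fixed differential operators of orders at most $2$, $1$ and $0$. Thus, for $w\in C_c^\infty(B)$,
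\[
\|P^*w\|^2-\|Pw\|^2=\langle[P,P^*]w,w\rangle\le C\lambda\|\nabla w\|^2+C\lambda^3\|w\|^2 .
\]
Pairing $Pw$ with $w$ gives $\|\nabla w\|^2\le C\|Pw\|\|w\|+C\lambda^2\|w\|^2$. Consequently
\begin{equation}\label{adj}
\|P(z)^*w\|\le C\|P(z)w\|+C\lambda^{3/2}\|w\|,
\end{equation}
and by density this holds for all $w\in H^2_0(B)$.

\emph{2. The maximum point.} Let $N\ge1$ be a constant to be chosen, let $\lambda\ge16N^2$, and put $r=N\sqrt\lambda\le\lambda/4$. The constants $C$ below depend on neither $N$ nor $\lambda$. Let $z_0$ maximize
\[
\|v(z)\|\,e^{-|z-\lambda|^2/r^2}\qquad\text{on the disc }|z-\lambda|\le\lambda/2 .
\]
Then $\|v(\lambda)\|\le\|v(z_0)\|e^{-|z_0-\lambda|^2/r^2}$. If $|z_0-\lambda|>\lambda/4$, this is at most $Ce^{-\lambda/(16N^2)}$. If $\|v(z_0)\|<e^{-\delta\lambda/4}$, it is at most $e^{-\delta\lambda/4}$. So it suffices to show that, for large $N$, one of these two cases must occur.

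Suppose neither does. For $|\zeta|\le r$, define the holomorphic functions
\[
V(\zeta)=e^{-2(\bar z_0-\lambda)\zeta/r^2}\,\frac{v(z_0+\zeta)}{\|v(z_0)\|},\qquad G(\zeta)=P(z_0+\zeta)V(\zeta).
\]
The point $z_0+\zeta$ lies in the disc, so maximality gives $\|V(\zeta)\|\le e^{|\zeta|^2/r^2}\le e$. The exponential factor in $V$ has modulus at most $e^{\sqrt\lambda}$, so \eqref{hyp} gives
\[
\|G(\zeta)\|\le C\lambda+Ce^{\sqrt\lambda-\delta\lambda/2+\delta\lambda/4}\le C\lambda .
\]
By Cauchy's inequality, $\|V'(0)\|\le e/r$ and $\|G'(0)\|\le C\lambda/r$.

Put $w=V(0)$, a unit vector. Since $P(z_0)w=G(0)$, estimate \eqref{adj} gives $\|P(z_0)^*w\|\le C\lambda^{3/2}$. Now pair $G'(0)=P'(z_0)w+P(z_0)V'(0)$ with $w$:
\[
|\langle P'(z_0)w,w\rangle|=\big|\langle G'(0),w\rangle-\langle V'(0),P(z_0)^*w\rangle\big|\le \frac{C\lambda^{3/2}}r=\frac{C\lambda}N .
\]
On the other hand, $P'(z_0)=-X+2z_0q$ and $X$ is skew-symmetric, so
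\[
\re\langle P'(z_0)w,w\rangle=2\re z_0\,\langle qw,w\rangle\ge\lambda\min q .
\]
These two inequalities are incompatible once $N>C/\min q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lip}]
\emph{1. A barrier.} Let $y\in O$ and $d=\dist(\cdot,y)$. Take $R$ below the injectivity radius at $y$, with $\{d\le R\}\subset O$. It suffices to prove that $\theta\ge\theta(y)-d$ on $\{d<R\}$, since a curve can be divided into short arcs.

Suppose this fails. Then for small $\eta>0$, the lower semicontinuous function $\theta+d+\eta/(R-d)$ attains a minimum $\mu<\theta(y)$ on $\{d<R\}$, say at $x_0$. Necessarily $x_0\ne y$ and $\theta(x_0)<T$. The function
\[
\phi=\mu-d-\frac{\eta}{R-d}-|x-x_0|^2
\]
is smooth near $x_0$ and satisfies
\[
\phi(x_0)=\theta(x_0),\qquad \theta\ge\phi+|x-x_0|^2,\qquad|\nabla\phi(x_0)|>1 .
\]
Fix $T'\in(\theta(x_0),T)$ and a small ball $B$ about $x_0$, such that $\phi<T'$ and $|\nabla\phi|>1$ on $\overline B$.

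\emph{2. Localization.} Both initial data vanish in $O$, so $u$ extends by zero to a solution for $t<0$. Choose a smooth $\chi_1(t)$ equal to $1$ for $t\le T'$ and to $0$ near $[T,\infty)$. Choose $\chi_2\in C_c^\infty(B)$ equal to $1$ near $x_0$. Then $U=\chi_1\chi_2u\in H^1(\RR\times B)$ has compact support and vanishes for $t<\phi(x)$. The function
\[
F:=\square U+k*U_t=\chi_2(\square+k*\partial_t)(\chi_1u)-\chi_1[L,\chi_2]u
\]
is in $L^2$ and has compact support. Its first term vanishes for $t<T'$, because $k$ is supported in $t\ge0$. Its second term vanishes for $t<\theta(x)$ and for $x$ near $x_0$. Hence there is $\delta>0$ such that $F=0$ for $t<\phi(x)+\delta$.

\emph{3. The Laplace transform.} Write $\widehat U(z)=\int e^{-zt}U\,dt$, so that $(z^2-L+z\widehat k)\widehat U=\widehat F$. Set
\[
v(z)=e^{z\phi}\widehat U(z)=\int_0^\infty e^{-zt}\,U(t+\phi(x),x)\,dt .
\]
By elliptic regularity, $v$ is entire with values in $H^2_0(B)$, and
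\[
P(z)v=z\widehat k\,v-e^{z\phi}\widehat F .
\]
For $\re z\ge0$, the supports of $U$, $k$ and $F$ give $\|v\|\le C$, $|\widehat k|\le C$ and $\|e^{z\phi}\widehat F\|\le Ce^{-\delta\re z}$. Lemma \ref{lem:holo} therefore applies.

Thus $e^{\epsilon z}v(z)$ is bounded on the positive real axis. It is also bounded on the imaginary axis and is of exponential type in $L^2(B)$. By the Phragm\'en--Lindel\"of principle in each quadrant, it is bounded for $\re z\ge0$. The Paley--Wiener theorem now gives $U=0$ for $t<\phi(x)+\epsilon$. So $\theta(x_0)>\phi(x_0)$, a contradiction.
\end{proof}

For Lemma \ref{lem:convex} we need the classical Carleman estimate in its simplest form.

\begin{lemma}\label{lem:carleman}
Let $\psi(x)$ be real and smooth near $x_0$, with $\nabla\psi(x_0)\neq0$ and $\nabla^2\psi(x_0)>4\beta g$ for some $\beta>0$. Put $\Phi=\psi(x)-\beta t^2$. There is a neighborhood $W$ of $(0,x_0)$ such that, for large $\lambda$,
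\[
\lambda\big\|e^{\lambda\Phi}(|w|+|w_t|+|\nabla w|)\big\|^2\le C\|e^{\lambda\Phi}\square w\|^2
\]
for all real $w\in H^1$ with compact support in $W$ and $\square w\in L^2$.
\end{lemma}

\begin{proof}
After mollification in $t$, elliptic regularity gives $w\in H^2$, so by density we may take $w\in C_c^\infty(W)$. For $f=e^{\lambda\Phi}w$ we have $-e^{\lambda\Phi}\square w=Sf-\lambda Yf$, where
\[
S=L-\partial_t^2+\lambda^2p,\qquad p=|\nabla\psi|^2-4\beta^2t^2,\qquad Y=X_\psi+4\beta t\partial_t+2\beta .
\]
Integrate by parts, using $2\nabla f\cdot\nabla(\nabla\psi\cdot\nabla f)=2\nabla^2\psi(\nabla f,\nabla f)+\nabla\psi\cdot\nabla|\nabla f|^2$. This gives
\[
-\langle Sf,Yf\rangle=\int 2\nabla^2\psi(\nabla f,\nabla f)-4\beta f_t^2+\big(\lambda^2h-\tfrac12L^2\psi\big)f^2,
\]
with $h=2\nabla^2\psi(\nabla\psi,\nabla\psi)-16\beta^3t^2$. Choose $W$ so that $\nabla^2\psi\ge4\beta g$, $p>0$ and $h\ge2\kappa>0$ on it. Since $p>0$, pairing $Sf$ with $f$ gives $\|f_t\|^2\le\|\nabla f\|^2+\|Sf\|\|f\|$. So for large $\lambda$,
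\[
-\langle Sf,Yf\rangle\ge2\beta\big(\|\nabla f\|^2+\|f_t\|^2\big)-6\beta\|Sf\|\|f\|+\kappa\lambda^2\|f\|^2 .
\]
It follows that
\[
\|e^{\lambda\Phi}\square w\|^2\ge\|Sf\|^2-2\lambda\langle Sf,Yf\rangle\ge4\beta\lambda\big(\|\nabla f\|^2+\|f_t\|^2\big)+(2\kappa\lambda^3-36\beta^2\lambda^2)\|f\|^2 .
\]
Finally, $e^{\lambda\Phi}(|w|+|w_t|+|\nabla w|)\le|f_t|+|\nabla f|+C\lambda|f|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:convex}]
Let $d$ be the signed distance to the hypersurface. In coordinates that flatten the hypersurface, the exterior side near $x_0$ is a half-ball. By Lemma \ref{lem:lip}, $\theta$ is Lipschitz there, so it has a limit at $x_0$. Suppose the limit is positive. Then for some $\epsilon>0$, we have $u=0$ when $0<t<\epsilon$, $d>0$ and $x$ is near $x_0$.

\emph{1. Reflection.} Set
\[
w(t,x)=e^{b(x)|t|}u(|t|,x),\qquad m=|w|+|w_t|+|\nabla w| .
\]
Since $w_t(0\pm)=\pm(u_t(0)+bu_0)=0$, the distribution $\square w$ has no mass on $\{t=0\}$. By \eqref{eq}, it is an even, locally square integrable function, and
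\begin{equation}\label{ineq}
|\square w(t,x)|\le Cm(t,x)+C\int_0^t|k(t-r,x)|\,m(r,x)\,dr,\qquad t>0 .
\end{equation}

\emph{2. The weight.} By strict convexity, $d+d^2$ has positive definite Hessian at $x_0$. So for small $\beta>0$, Lemma \ref{lem:carleman} applies to
\[
\Phi=d+d^2-\beta\big(|x-x_0|^2+t^2\big).
\]
Take $W=(-\epsilon,\epsilon)\times B$, with $\epsilon$ and the ball $B$ about $x_0$ small. On $W\cap\supp w$ we have $-1<d\le0$, and hence $\Phi\le-\beta(|x-x_0|^2+t^2)$. Fix $\chi\in C_c^\infty(W)$ equal to $1$ near $(0,x_0)$. For small $\eta>0$, it follows that $\chi w=w$ on $Q=W\cap\{\Phi>-\eta\}$. Applying Lemma \ref{lem:carleman} to $\chi w$ gives
\[
\lambda\|e^{\lambda\Phi}m\|^2_{L^2(Q)}\le C\|e^{\lambda\Phi}\square w\|^2_{L^2(Q)}+Ce^{-2\lambda\eta}.
\]

\emph{3. The memory term.} If $(t,x)\in Q$ and $0<r<t$, then $\Phi(t,x)\le\Phi(r,x)$ and $(r,x)\in Q$. So \eqref{ineq}, Young's inequality in $t$, and evenness give
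\[
\|e^{\lambda\Phi}\square w\|_{L^2(Q)}\le C\|e^{\lambda\Phi}m\|_{L^2(Q)} .
\]
For large $\lambda$ this term is absorbed on the left. Since $\Phi>-\eta$ on $Q$, we obtain $\|m\|^2_{L^2(Q)}\le C/\lambda$. Thus $w=0$ on the neighborhood $Q$ of $(0,x_0)$, which contradicts $x_0\in\supp u_0$.
\end{proof}

The proof of Theorem \ref{thm:uc} is now complete.

\begin{remark}
We used only that $b$ is smooth and that $\int|k(t,x)|\,dt$ is locally bounded in $x$. So Theorem \ref{thm:uc} also holds for a smooth variable order $\alpha(x)\in(0,1)$, a case left open in \cite{AP}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion follows from \eqref{ell} and \eqref{contact}. For the second, we show that under \eqref{H}, and for any $T$, the condition $\Lambda_\alpha u_0=0$ implies null Cauchy data.

Outside $\Omega$, the function $u$ solves the Euclidean wave equation with zero initial data. If $\Gamma=\partial\Omega$, it therefore vanishes there.

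Now let $\partial\Omega$ be strictly convex and $\cK\subset\Omega$. Let $\theta$ be the arrival time of $u$ in $\RR^n$, and let $d_e$ be the path distance in $\RR^n\setminus\Omega$. By finite propagation speed for the exterior Dirichlet problem \cite[Proposition 2]{FPR},
\[
\theta(x)\ge\min\Big\{T,\ \inf_{y\in\partial\Omega\setminus\Gamma}\big(\theta(y)+d_e(x,y)\big)\Big\},\qquad x\notin\overline\Omega .
\]
By Lemma \ref{lem:lip}, $\theta$ is continuous off $\cK$. So this inequality extends to $x\in\Gamma$, and the infimum is attained.

If $\theta(x)<T$ at some $x\in\Gamma$, we get $y\in\partial\Omega\setminus\Gamma$ with $\theta(x)-\theta(y)\ge d_e(x,y)$. By Lemma \ref{lem:lip} again, a shortest exterior path from $y$ to $x$ is then also shortest in the open set $\RR^n\setminus\cK$. It is thus a geodesic lying where $c=1$, that is, a straight segment. But a chord of a strictly convex domain passes through the domain. Hence $\theta=T$ on $\Gamma$, and $u$ vanishes near $(0,T)\times\Gamma$.
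\end{proof}

\section{Stability}

The only property of the attenuation needed here is compactness.

\begin{lemma}\label{lem:compact}
The map $u_0\mapsto a\,\partial_t^\alpha u$ is compact from $H^1_0(\Omega)$ to $L^2((0,T)\times\Omega)$.
\end{lemma}

\begin{proof}
The map $u_0\mapsto u$ is bounded into $H^1((0,T)\times\Omega)$. For $h\in C_c^\infty(0,T)$ we have $h*u_t=h'*u-h\,u_0$, which depends compactly on $u_0$ by Rellich's theorem. Let $h$ tend to $t^{-\alpha}/\Gamma(1-\alpha)$ in $L^1(0,T)$. By Young's inequality, these compact operators converge in norm to $u_0\mapsto\partial_t^\alpha u$.
\end{proof}

\begin{definition}
The set $\cK$ is \emph{visible from $\Gamma$ in time $T$} if, for every unit speed geodesic $\gamma$ with $\gamma(0)\in\cK$, at least one of the rays $t\mapsto\gamma(\pm t)$ leaves $\overline\Omega$ through $\Gamma$ before time $T$.
\end{definition}

\begin{theorem}\label{thm:stab}
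Let the foliation be admissible, let $\cK\subset\overline\Omega\cap\Sex_{\overline s}$ be compact and visible from $\Gamma$ in time $T$, and assume \eqref{H}. Then
\[
\|u_0\|_{H^1}\le C\|\Lambda_\alpha u_0\|_{H^1((0,T)\times\Gamma)},\qquad u_0\in H^1_0(\cK).
\]
\end{theorem}

\begin{remark}
The visibility condition of \cite[Definition 5]{AP} asks every ray from $\cK$ to exit transversally through $\Gamma$. Read literally, it forces $\Gamma=\partial\Omega$. Indeed, a shortest path in $\overline\Omega$ from $\cK$ to a given boundary point cannot meet $\partial\Omega$ transversally before its end, so it is a ray that exits at that point. On this reading, Theorem \ref{thm:stab} contains \cite[Theorem 5]{AP}. The second alternative in \eqref{H} is the partial data setting of \cite{SU09}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
\emph{1. Injectivity.} Suppose that $\Lambda_\alpha u_0=0$ and $u_0\ne0$. By the proof of Corollary \ref{cor}, the Cauchy data vanish. So \eqref{contact} holds at a point $x_0\in\cK$ of the first leaf $\Sigma_s$ that meets $\supp u_0$.

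A geodesic tangent to $\Sigma_s$ at $x_0$ enters $\Sex_s$ in both directions. It cannot return to $\Sigma_s$ while it stays in $\overline\Omega$. Otherwise the returning arc would touch, from the interior side, the outermost leaf that it meets, and strict convexity forbids this. Visibility now gives $\ell(x_0)<T$, a contradiction.

\emph{2. An estimate with a compact remainder.} Let $v_f$ solve $\square v_f=0$ with data $(f,0)$. The difference $w=u-v_{u_0}$ solves $\square w=F:=-a\partial_t^\alpha u$ with data $(0,-bu_0)$. We claim that
\begin{equation}\label{fred}
\|u_0\|_{H^1}\le C\|\Lambda_\alpha u_0\|_{H^1}+C\rho(u_0),\qquad \rho(u_0):=\|u_0\|_{L^2}+\|F\|_{L^2}.
\end{equation}
This involves only the unattenuated equation.

\emph{Complete data.} Put $E=(0,T)\times(\RR^n\setminus\overline\Omega)$. Suppose that $f\in L^2$ is supported in $\cK$ and $v_f\in H^1(E)$. The function $v_f$ is even in $t$, and microlocal $H^1$ regularity propagates along null bicharacteristics \cite[Theorem 26.1.4]{H}. By visibility, $v_f$ is in $H^1$ near $t=0$, so $f\in H^1$ by conservation of energy. The closed graph theorem yields
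\[
\|f\|_{H^1}\le C\|v_f\|_{H^1(E)}+C\|f\|_{L^2}.
\]
The exterior wave with zero initial data and compatible Dirichlet data in $H^1$ has energy bounded by those data \cite[Theorem 2.1]{LLT}. Thus $\|u\|_{H^1(E)}\le C\|\Lambda_\alpha u_0\|_{H^1}$. The energy estimate gives $\|w\|_{H^1(E)}\le C\rho(u_0)$, and \eqref{fred} follows on taking $f=u_0$.

\emph{Strictly convex boundary.} We use two results of \cite{SU09}. By its Theorem 3, visibility implies $\|f\|_{H^1}\le C\|v_f\|_{H^1((0,T)\times\Gamma)}$ for $f\in H^1_0(\cK)$. By its Proposition 3, the map $f\mapsto v_f|_{(0,T)\times\partial\Omega}$ is a sum of Fourier integral operators of order zero associated with canonical graphs. It is therefore bounded from $H^j$ to $H^j$ on functions supported in a fixed compact subset of $\Omega$.

It remains to bound the trace of $w$. Let $f\in L^2$ be supported in $\supp a$, and let $\chi\in C_c^\infty(\Omega)$ equal $1$ near $\supp a$. With $L^{-1}$ the Dirichlet inverse in $\Omega$, put
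\[
f_2=\chi L^{-1}f,\qquad f_1=f-Lf_2=-[L,\chi]L^{-1}f .
\]
Then $\|f_j\|_{H^j}\le C\|f\|$ for $j=1,2$. The wave with data $(0,f)$ is $\partial_tv_{f_2}+\int_0^tv_{f_1}$. Its boundary trace thus has $H^1$ norm at most $C\|f\|$, and it vanishes for small $t$. Duhamel's formula and Minkowski's inequality give $\|w\|_{H^1((0,T)\times\partial\Omega)}\le C\rho(u_0)$, which proves \eqref{fred}.

\emph{3. Conclusion.} If the theorem failed, there would be $u_0^j\in H_0^1(\cK)$ with $\|u_0^j\|_{H^1}=1$ and $\|\Lambda_\alpha u_0^j\|_{H^1}\to0$. Since $\Lambda_\alpha$ is bounded into $L^2$ and injective, $u_0^j\rightharpoonup0$. Lemma \ref{lem:compact} and Rellich's theorem then give $\rho(u_0^j)\to0$, contradicting \eqref{fred}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AP18} Acosta, S. \& Palacios, B., 2018. Thermoacoustic tomography for an integro-differential wave equation modeling attenuation. J. Differential Equations, 264, 1984--2010.

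\bibitem{AP} Acosta, S. \& Palacios, B., 2025. Inverse photoacoustic tomography problem in media with fractional attenuation. arXiv:2510.03408.

\bibitem{BDU} Bukhgeim, A. L., Dyatlov, G. V. \& Uhlmann, G., 2007. Unique continuation for hyperbolic equations with memory. J. Inverse Ill-Posed Probl., 15, 587--598.

\bibitem{BK} Bukhgeim, A. L. \& Klibanov, M. V., 1981. Global uniqueness of a class of multidimensional inverse problems. Soviet Math. Dokl., 24, 244--247.

\bibitem{CL} Crandall, M. G. \& Lions, P.-L., 1983. Viscosity solutions of Hamilton--Jacobi equations. Trans. Amer. Math. Soc., 277, 1--42.

\bibitem{FPR} Finch, D., Patch, S. K. \& Rakesh, 2004. Determining a function from its mean values over a family of spheres. SIAM J. Math. Anal., 35, 1213--1240.

\bibitem{H} H\"ormander, L., 1985. The Analysis of Linear Partial Differential Operators IV. Springer.

\bibitem{HKSY} Huang, X., Kian, Y., Soccorsi, \'E. \& Yamamoto, M., 2023. Determination of source or initial values for acoustic equations with a time-fractional attenuation. Anal. Appl., 21, 1105--1130. arXiv:2111.05240.

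\bibitem{LLT} Lasiecka, I., Lions, J.-L. \& Triggiani, R., 1986. Non homogeneous boundary value problems for second order hyperbolic operators. J. Math. Pures Appl., 65, 149--192.

\bibitem{LL} Laurent, C. \& L\'eautaud, M., 2023. Lectures on unique continuation for waves. arXiv:2307.02155.

\bibitem{R} Robbiano, L., 1991. Th\'eor\`eme d'unicit\'e adapt\'e au contr\^ole des solutions des probl\`emes hyperboliques. Comm. Partial Differential Equations, 16, 789--800.

\bibitem{SU09} Stefanov, P. \& Uhlmann, G., 2009. Thermoacoustic tomography with variable sound speed. Inverse Problems, 25, 075011. arXiv:0902.1973.

\bibitem{SU13} Stefanov, P. \& Uhlmann, G., 2013. Recovery of a source term or a speed with one measurement and applications. Trans. Amer. Math. Soc., 365, 5737--5758.

\bibitem{T} Tataru, D., 1995. Unique continuation for solutions to PDE's; between H\"ormander's theorem and Holmgren's theorem. Comm. Partial Differential Equations, 20, 855--884.

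\end{thebibliography}
\end{document}
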